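# Quasi-Frobenius quotient rings of $H$-semiprime algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

Suppose that $A$ is a left module algebra over a Hopf algebra $H$ with antipode $S$, the ground field $k$ being arbitrary. One calls $A$ *$H$-semiprime* if it has no nonzero nilpotent $H$-stable ideals. Such an algebra need not be semiprime, as is seen from $k[x]/(x^p)$ with the derivation $d/dx$ in characteristic $p$. A Hopf version of Goldie's theorem therefore cannot promise a semisimple ring of fractions, and the expected substitute is a quasi-Frobenius ring. The existence of this ring for noetherian $A$ has been an open problem since the work of Skryabin and Van Oystaeyen [10]. We solve it with no restriction on $H$ or on the action.

**Theorem 0.1.** *Let $H$ be any Hopf algebra. Every right noetherian $H$-semiprime $H$-module algebra has a quasi-Frobenius classical right quotient ring.*

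Under a mild assumption the noetherian hypothesis can be replaced by Goldie's own conditions. Recall that a ring is *right Goldie* if it has finite right uniform dimension and satisfies ACC on right annihilators.

**Theorem 0.2.** *Let $A$ be an $H$-semiprime $H$-module algebra. Suppose that either $S$ is surjective or the action of $H$ on $A$ is locally finite. Then $A$ has a quasi-Frobenius classical right quotient ring if and only if $A$ is right Goldie.*

**Theorem 0.3.** *If $S$ is surjective, then every semiprimary $H$-semiprime $H$-module algebra is quasi-Frobenius.*

In [10], where the antipode is bijective, a right noetherian $H$-semiprime algebra was embedded in a semiprimary generalized ring of quotients. The conclusion of Theorem 0.1 was reached there only for special classes of Hopf algebras. Right artinian algebras were treated in [10] and [8]. Later Skryabin constructed the semiprimary ring for arbitrary $H$, and proved it to be an artinian classical quotient ring when the action is locally finite [9, Th. 4.1]. The general case is recorded as unproved in [9, section 3]. Theorems 0.1 and 0.2 each contain [9, Th. 4.1]. We leave undecided whether the extra assumption in Theorem 0.2 is needed for non-noetherian algebras.

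Our starting point is Skryabin's paper [7] on projectivity of equivariant modules. He attaches to a module a normalized rank function on the maximal spectrum, and introduces an orbit relation on that spectrum. The decisive fact is that a maximal value of the rank spreads along the orbit [7, Lemma 5.2, Prop. 5.4]. The ranks in [7] are controlled through localizations at a central subring, which are not available to us. We replace the maximal ideals by the simple objects of a quotient category of $A$-modules, and define ranks by means of composition multiplicities. The same maximum principle then holds (section 3). It removes the hypothesis on the antipode in the noetherian case. It also shows that the injective hull of $A$ behaves as though it were equivariant.

To apply this principle to the injective hull we must know that its ranks are finite. This is proved in section 4 by embedding the hull in a twist of a semisimple module. The occurrence of injectives inside twists of simple objects has an analogue in the theory of exact module categories over finite tensor categories [2], but no result of that theory is used. The preparatory Lemmas 2.1, 2.2 and 5.1 adapt arguments of [10] and [9], and we prove them in the form needed here.

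Modules are right modules unless stated otherwise, and ideals are two-sided. A *comodule* means a nonzero finite dimensional right $H$-comodule. The letter $C$ denotes a nonzero finite dimensional subcoalgebra of $H$, regarded also as a comodule. We write $\operatorname{lann}$ and $\operatorname{rann}$ for left and right annihilators in $A$, and assume $A\ne0$. For torsion theories and rings of quotients we refer to [11].

## 1. Twisted modules and torsion

For $h\in H$ and $a,b\in A$ one has
$$(ha)b=\sum h_{(1)}\bigl(a\cdot S(h_{(2)})b\bigr),\qquad a\cdot S(h)b=\sum S(h_{(1)})\bigl((h_{(2)}a)b\bigr).\tag{1}$$
Thus the left annihilator of an $S(H)$-stable ideal is $H$-stable, and the right annihilator of an $H$-stable ideal is $S(H)$-stable. The same applies to each Hopf subalgebra $S^m(H)$ in place of $H$.

Let $U$ be a comodule and $V$ an $A$-module. As in [10] and [7, section 4], the spaces $U\otimes V$ and $\operatorname{Hom}(U,V)$ are $A$-modules with
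$$(u\otimes v)a=\sum u_{(0)}\otimes v\bigl(S(u_{(1)})a\bigr),\qquad(\eta a)(u)=\sum\eta(u_{(0)})(u_{(1)}a).$$
Both constructions are exact functors in $V$ which commute with direct sums. The dual comodule $U^*$ is defined by $\sum\xi_{(0)}(u)\xi_{(1)}=\sum\xi(u_{(0)})S(u_{(1)})$.

When $n=\dim U$, we identify $V^n$ with the tensor product of $U$ and $V$ on which $A$ acts through the second factor alone.

**Lemma 1.1.** *Let $U,U'$ be comodules, $n=\dim U$, and let $V,W$ be $A$-modules.*

(i) *$\operatorname{Hom}_A(U\otimes V,W)\cong\operatorname{Hom}_A\bigl(V,\operatorname{Hom}(U,W)\bigr)$, where $f$ corresponds to $v\mapsto f(-\otimes v)$.*

(ii) *$U\otimes V\cong\operatorname{Hom}(U^*,V)$ and $U\otimes(U'\otimes V)\cong(U\otimes U')\otimes V$.*

(iii) *The map $\theta:U\otimes A\to A^n$, $u\otimes a\mapsto\sum u_{(0)}\otimes u_{(1)}a$, is an isomorphism of $A$-modules.*

(iv) *Let $I$ be a right ideal. If $I$ is $S(H)$-stable, then $I^n\subset\theta(U\otimes I)$. The opposite inclusion holds for all $U$ if and only if $I$ is $H$-stable.*

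*Proof.* Part (i) and the first isomorphism in (ii) are [7, Lemma 4.6], which does not assume $S$ bijective. The second isomorphism holds because $S$ reverses products. The map $\theta$ is $A$-linear by the first identity in (1), and its inverse is $u\otimes a\mapsto\sum u_{(0)}\otimes S(u_{(1)})a$. These two formulas give the inclusions in (iv) for stable $I$. Conversely, if $\theta(C\otimes I)\subset I^{\dim C}$, then applying the counit to the first factor yields $CI\subset I$. $\square$

Denote by $E$ the injective hull of the right $A$-module $A$. Call a module $V$ *torsion* if
$$\operatorname{Hom}_A(U\otimes V,E)=0\quad\text{for every comodule }U.$$
Since $E$ is injective, the torsion modules are closed under submodules, factor modules, extensions and direct sums. A module is *torsionfree* if it has no nonzero torsion submodules. In particular, $A$ and $E$ are torsionfree.

A submodule $V'\subset V$ is *dense* if $V/V'$ is torsion, and *closed* if $V/V'$ is torsionfree. A dense submodule of a torsionfree module is essential. Right annihilators in $A$ are closed, since the corresponding factor modules embed in products of copies of $A$.

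**Lemma 1.2.** *The functor $U\otimes-$ preserves torsion modules. Both $\operatorname{Hom}(U,-)$ and $U\otimes-$ preserve torsionfree modules and injective modules.*

*Proof.* The first claim follows from the second isomorphism in Lemma 1.1(ii). So $\operatorname{Hom}(U,-)$ has an exact left adjoint preserving torsion modules, which gives the claims about $\operatorname{Hom}(U,-)$. Finally, $U\otimes-$ is isomorphic to $\operatorname{Hom}(U^*,-)$. $\square$

**Lemma 1.3.** *Let $\mathcal C$ be a class of modules closed under subquotients and under all functors $U\otimes-$. Suppose that there is a largest right ideal $I$ belonging to $\mathcal C$. Then $I$ is an $H$-stable ideal. If $I=0$, then all modules in $\mathcal C$ are torsion.*

*Proof.* The right ideals $aI$ with $a\in A$, and the $n$ projections of $\theta(U\otimes I)$ to $A$, belong to $\mathcal C$. Hence they lie in $I$, and Lemma 1.1(iv) applies. If $V\in\mathcal C$, the image of any homomorphism $U\otimes V\to E$ meets $A$ inside $I$. When $I=0$, this image is zero since $A$ is essential in $E$. $\square$

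**Lemma 1.4.** *An $S(H)$-stable ideal $I$ with $\operatorname{lann}I=0$ is dense in $A$.*

*Proof.* The elements of $E$ annihilated by $I$ form a submodule meeting $A$ in zero. Hence $\operatorname{Hom}_A(A/I,E)=0$. By Lemma 1.1(iv), $U\otimes(A/I)$ is a factor module of $(A/I)^n$. $\square$

Let $\mathcal A$ be the quotient of the category of $A$-modules by the torsion modules. The *length* and the *composition factors* of a module will always mean those of its image in $\mathcal A$. Thus the modules of length zero are the torsion ones. The subobjects of the image of $V$ correspond to the closed submodules of $V$. By Lemma 1.2, each $U\otimes-$ induces an exact functor on $\mathcal A$.

## 2. A semilocal ring of quotients

In this section $A$ is right Goldie and $H$-semiprime. Define $Q\subset E$ by requiring that $Q/A$ be the largest torsion submodule of $E/A$. We use three standard facts about localization [11, Ch. IX].

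- $Q$ is a ring containing $A$ as a subring.
- Every $A$-linear map from a dense submodule of $Q$ to $Q$ is the left multiplication by a unique element of $Q$. In particular, $Q\cong\operatorname{End}_AQ$.
- Every torsionfree $A$-module embeds in a $Q$-module which is torsionfree over $A$.

**Lemma 2.1.** *A submodule $V'\subset V$ is dense provided that $U\otimes V'$ is essential in $U\otimes V$ for every comodule $U$.*

*Proof.* Recall that a module is singular if each of its elements is annihilated by an essential right ideal. Let $\mathcal C$ consist of the modules $W$ such that all $U\otimes W$ are singular. This class contains $V/V'$. It is closed under subquotients, direct sums and the functors $U\otimes-$.

By Lemma 1.3 the sum $I$ of all right ideals in $\mathcal C$ is an $H$-stable ideal. It lies in the right singular ideal of $A$, which is nilpotent in any ring with ACC on right annihilators [6, Lemma 2.3.4]. Hence $I=0$, and $V/V'$ is torsion by Lemma 1.3. $\square$

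Denote by $J$ the Jacobson radical of $Q$, and put $N=A\cap J$.

**Lemma 2.2.** *The ring $Q$ is semilocal, and the ideal $N$ is nilpotent.*

*Proof.* Let $u\in Q$ be an element such that $u$ and $u^2$ have the same right annihilator $R$ in $Q$. Then $uQ\cap R=0$. We claim that $uQ\oplus R$ is dense in $Q$.

By Lemma 1.2 the module $U\otimes Q$ is torsionfree and contains $U\otimes A\cong A^n$ as a dense submodule. It therefore has finite uniform dimension. The left multiplication by $u$ induces an endomorphism $f$ of $U\otimes Q$ with $\operatorname{Ker}f=\operatorname{Ker}f^2$.

Suppose that a submodule $V$ meets $\operatorname{Im}f+\operatorname{Ker}f$ in zero. Then $f^i(V)\cong V$ for all $i\ge0$. The sum of these modules is direct, because a relation $\sum_{i\ge j}f^i(v_i)=0$ with $v_i\in V$ forces $v_j\in\operatorname{Im}f+\operatorname{Ker}f$. So $V=0$. Thus $U\otimes(uQ\oplus R)$ is essential in $U\otimes Q$, and Lemma 2.1 proves the claim.

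If $R=0$, the map $uq\mapsto q$ is the left multiplication by some $v\in Q$. Then $vu=1$. Also $uv=1$, since $uv-1$ annihilates the dense submodule $uQ$. So all injective endomorphisms of the $A$-module $Q$ are bijective. By a theorem of Camps and Dicks [1], a module of finite uniform dimension with this property has a semilocal endomorphism ring. Hence $Q$ is semilocal.

Now let $a\in N$. Some power $u$ of $a$ satisfies $\operatorname{rann}u=\operatorname{rann}u^2$. The same equality holds in $Q$, since $Q$ is torsionfree and $A$ is dense in $Q$. The projection of $uQ\oplus R$ onto $R$ is the left multiplication by some $g\in Q$, and $gu=0$. The left multiplication by $u+g$ is injective on $uQ\oplus R$, hence on $Q$. So $u+g$ is invertible. As $u\in J$, the element $g$ is invertible too, whence $u=0$.

Thus $N$ is nil. It is nilpotent by Lanski's theorem that nil subrings of right Goldie rings are nilpotent [5]. $\square$

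**Lemma 2.3.**

(i) *A simple $Q$-module which is torsionfree over $A$ has length one.*

(ii) *A torsionfree $A$-module $V$ with $VN=0$ embeds in a direct sum of torsionfree simple $Q$-modules. Every essential submodule of such a $V$ is dense.*

(iii) *If $A$ is right noetherian, then $A$ has finite length.*

*Proof.* (i) For each nonzero element $v$ the whole module equals $vQ$, and $vQ/vA$ is a factor module of the torsion module $Q/A$.

(ii) Embed $V$ in a torsionfree $Q$-module. For $v\in V$ the $A$-module $vJ$ is a factor module of $J/N\subset Q/A$. It is therefore torsion, and so it is zero. Hence $VQ$ is a module over the semisimple ring $Q/J$, which proves the first statement.

By (i), the image of $V$ in $\mathcal A$ is semisimple. So for any submodule $V'$ there is a submodule $V''$ such that $V'\cap V''$ is torsion and $V'+V''$ is dense. Here $V'\cap V''=0$. If $V'$ is essential, then $V''=0$ and $V'$ is dense.

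(iii) Each $N^i/N^{i+1}$ is finitely generated. Modulo its torsion submodule it embeds in a finite direct sum of modules of length one. Since $N$ is nilpotent, the conclusion follows. $\square$

## 3. The orbit relation on simple objects

Until Proposition 3.4 our only assumption is that $A$ has finite length. Let $X$ be the set of isomorphism classes of simple objects in $\mathcal A$. Each of them is represented by a cyclic module, and so is a factor object of $A$. It follows that $X$ is finite. By Lemma 1.1(iii), $U\otimes\sigma$ has finite length for each $\sigma\in X$. Hence $U\otimes-$ preserves finiteness of length.

For a module $V$ of finite length let $[V:\sigma]$ be the multiplicity of $\sigma$ in $V$. Define the *normalized rank* of $V$ at $\sigma$ by
$$r_\sigma(V)=\frac{[V:\sigma]}{[A:\sigma]}.$$
Exactness of $U\otimes-$ gives, with $n=\dim U$,
$$r_\sigma(U\otimes V)=n\sum_{\tau\in X}p_{\sigma\tau}(U)\,r_\tau(V),\qquad p_{\sigma\tau}(U)=\frac{[U\otimes\tau:\sigma]\,[A:\tau]}{n\,[A:\sigma]}.\tag{2}$$
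Taking $V=A$, we find that $\sum_\tau p_{\sigma\tau}(U)=1$ for each $\sigma$.

Write $\sigma\le_H\tau$ if $\sigma$ is a composition factor of $U\otimes\tau$ for some $U$, that is, if some $p_{\sigma\tau}(U)$ is positive. This is our counterpart of the orbit relation in [7, Lemma 4.7]. It is reflexive, and it is transitive by Lemma 1.1(ii).

We call a module $V$ *subinvariant* if it has finite length and $V^{\dim U}$ embeds in $U\otimes V$ for every comodule $U$. By Lemma 1.1(iv), all $S(H)$-stable right ideals are subinvariant.

**Lemma 3.1.** *Let $V$ be subinvariant and $\sigma\in X$. If $r_\tau(V)\le r_\sigma(V)$ for all $\tau$ with $\sigma\le_H\tau$, then equality holds for all these $\tau$.*

*Proof.* Since $r_\sigma(U\otimes V)\ge n\,r_\sigma(V)$, formula (2) yields
$$r_\sigma(V)\le\sum_\tau p_{\sigma\tau}(U)\,r_\tau(V).$$
The right side is a weighted mean of numbers not exceeding $r_\sigma(V)$. Hence $r_\tau(V)=r_\sigma(V)$ whenever $p_{\sigma\tau}(U)>0$. $\square$

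**Proposition 3.2.** *The relation $\le_H$ is symmetric. If $V$ is subinvariant, then every embedding $V^{\dim U}\to U\otimes V$ has dense image.*

*Proof.* Let $Y$ be the set of those $\sigma\in X$ for which $\sigma\le_H\tau$ implies $\tau\le_H\sigma$. If $\sigma\in Y$ and $\sigma\le_H\tau$, then $\tau\in Y$. Since $X$ is finite, for each $\sigma\in X$ there exists $\tau\in Y$ with $\sigma\le_H\tau$.

Let $\mathcal C$ be the class of modules of finite length having no composition factors in $Y$. It is closed under subquotients and finite sums. By (2) it is closed under the functors $U\otimes-$. A right ideal of maximal length in $\mathcal C$ is dense in the sum $I$ of all right ideals from $\mathcal C$. So $I\in\mathcal C$, and $I$ is $H$-stable by Lemma 1.3.

Apply Lemma 3.1 at a point where the function $\sigma\mapsto r_\sigma(I)$ is maximal. We see that the maximum is also attained on $Y$, where the function vanishes. Thus $I$ is torsion, i.e., $I=0$. By Lemma 1.3 all modules in $\mathcal C$ are torsion. A module representing an element of $X\smallsetminus Y$ would contradict this. Hence $X=Y$, which is the symmetry of $\le_H$.

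If $V$ is subinvariant, Lemma 3.1 now shows that $r_\sigma(V)$ is constant on each equivalence class. By (2) the modules $U\otimes V$ and $V^{\dim U}$ have equal lengths, and the second assertion follows. $\square$

**Corollary 3.3.** *Every closed $S(H)$-stable right ideal $I$ is $H$-stable.*

*Proof.* By Lemma 1.1(iv) and Proposition 3.2, $\theta(U\otimes I)/I^n$ is a torsion submodule of the torsionfree module $(A/I)^n$. So $\theta(U\otimes I)=I^n$ for all $U$. $\square$

**Proposition 3.4.** *A right noetherian $H$-semiprime algebra $A$ is $S^m(H)$-semiprime for all $m\ge0$.*

*Proof.* By Lemma 2.3(iii) the results of this section apply to $A$. Let $K$ be an $S(H)$-stable ideal with $K^2=0$. Then $L=\operatorname{lann}K$ is $H$-stable. The ideal $\operatorname{rann}L$ is closed and $S(H)$-stable, hence $H$-stable by Corollary 3.3.

Now $L\cap\operatorname{rann}L$ is an $H$-stable ideal of square zero which contains $K$. Therefore $K=0$. Since powers of stable ideals are stable, $A$ is $S(H)$-semiprime. We may repeat the argument with the Hopf algebra $S(H)$ in place of $H$, and proceed by induction. $\square$

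## 4. Finiteness of the injective hull

Throughout this section we assume:

$(*)$ *$A$ is $S^m(H)$-semiprime for all $m\ge0$.*

The first three lemmas need no chain conditions.

**Lemma 4.1.** *Let $L$ be an ideal stable under $S^m(H)$ for some $m$. Then $\operatorname{lann}L=\operatorname{rann}L$. This annihilator is zero if $L$ contains $\operatorname{lann}B$ or $\operatorname{rann}B$ for a nilpotent ideal $B$.*

*Proof.* By (1), both annihilators of $L$ are $S^{m+1}(H)$-stable. Their intersections with $L$ have square zero, and so they vanish by $(*)$. Hence $L\cdot\operatorname{lann}L=0$ and $(\operatorname{rann}L)\cdot L=0$, which proves the equality.

If $B$ is nilpotent, then every nonzero ideal has nonzero intersection with both $\operatorname{lann}B$ and $\operatorname{rann}B$. Since $L\cap\operatorname{lann}L=0$, the last claim follows. $\square$

**Lemma 4.2.** *Let $B$ be a nilpotent ideal and $K=\operatorname{rann}B$. Denote by $L_C$ the ideal generated by $S^2(C)K$.*

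(i) *The directed union of the ideals $L_C$ has zero left annihilator.*

(ii) *For each $A$-module $W$ and each $C$ there exist an $A$-module $W'$ with $W'B=0$ and a homomorphism $W\to C\otimes W'$ whose kernel is annihilated by $L_C$.*

*Proof.* The union in (i) is an $S^2(H)$-stable ideal containing $K$, so Lemma 4.1 applies.

For (ii) put
$$M=C^*\otimes W,\qquad M'=\{x\in M\mid xK=0\},\qquad W'=M/M'.$$
Here $M'$ is a submodule, and it contains $MB$ because $BK=0$. Hence $W'B=0$. By Lemma 1.1 the projection $M\to W'$ corresponds to a homomorphism
$$\varphi:W\to\operatorname{Hom}(C^*,W')\cong C\otimes W',\qquad\varphi(w)(\xi)=\xi\otimes w+M'.$$

If $\varphi(w)=0$, then
$$\sum\xi_{(0)}\otimes w\bigl(S(\xi_{(1)})z\bigr)=0\quad\text{for all }\xi\in C^*,\ z\in K.$$
Take $\xi$ to be the counit, and evaluate the first factor at $c\in C$. As $\sum\xi_{(0)}(c)\xi_{(1)}=S(c)$, we get $w\bigl(S^2(c)z\bigr)=0$. Since $\operatorname{Ker}\varphi$ is a submodule, it is annihilated by the whole of $L_C$. $\square$

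Following Crawley-Boevey [3], call a module $G$ *endofinite* if it has a finite composition series as a module over $\operatorname{End}_AG$. Finite direct sums of endofinite modules are endofinite. If $G$ is endofinite, so are $U\otimes G$ and $\operatorname{Hom}(U,G)$. Indeed, $\operatorname{End}_AG$ acts on each of them by $A$-linear maps, and for this action each is a direct sum of $\dim U$ copies of $G$.

**Lemma 4.3.** *Let $W$ be an injective submodule of an endofinite module $G$. There is a number $d$ such that in any chain of right ideals $I_0\subset I_1\subset\dots\subset I_t$ at most $d$ factors $I_j/I_{j-1}$ admit a nonzero homomorphism to $W$.*

*Proof.* A nonzero homomorphism $I_j/I_{j-1}\to W$ extends to $A/I_{j-1}$. The image of $1$ is annihilated by $I_{j-1}$, but not by $I_j$. So the descending chain of $\operatorname{End}_AG$-submodules $\{x\in G\mid xI_j=0\}$ is strict at this step. Take $d$ to be the number of composition factors of $G$ over $\operatorname{End}_AG$. $\square$

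For the rest of this section $A$ is, in addition, right Goldie. We use $Q$, $J$, $N$ from section 2.

**Proposition 4.4.** *The modules $A$ and $E$ have finite length.*

*Proof.* Apply Lemma 4.2 with $B=N$. The ACC on right annihilators is equivalent to the DCC on left annihilators. Hence $\operatorname{lann}L_C=0$ for some $C$. A submodule of $E$ annihilated by $L_C$ then meets $A$ in zero, and so is zero. We obtain an embedding $E\to C\otimes W'$ with $W'N=0$.

If $T$ is the torsion submodule of $W'$, then $C\otimes T$ is torsion, and it meets the image of $E$ in zero. We may therefore assume $W'$ torsionfree. By Lemma 2.3(ii) we may enlarge $W'$ to a direct sum of torsionfree simple $Q$-modules. The image of $1\in A$ involves only finitely many summands. The projection onto these summands is injective on $A$, hence on $E$. Thus there is an embedding
$$E\hookrightarrow C\otimes V\tag{3}$$
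where $V$ is a finite direct sum of torsionfree simple $Q$-modules.

Since $Q$ is semilocal, its simple modules are finite dimensional over their endomorphism division rings. So $V$ is endofinite as an $A$-module. By (3), each injective module $\operatorname{Hom}(U,E)$ embeds in an endofinite module.

Let $V_1,\dots,V_s$ represent all torsionfree simple $Q$-modules. As $V_i$ is not torsion, there is a nonzero homomorphism $V_i\to\operatorname{Hom}(U_i,E)$ for some comodule $U_i$. It is injective because $V_i$ has length one and the target is torsionfree. So all the $V_i$ embed in
$$W=\operatorname{Hom}(U_1\oplus\dots\oplus U_s,\,E).$$

A nonzero torsionfree module $M$ has a nonzero submodule annihilated by the nilpotent ideal $N$. By Lemma 2.3(ii) this submodule has a nonzero homomorphism to some $V_i$. Since $W$ is injective, $\operatorname{Hom}_A(M,W)\ne0$.

Lemma 4.3 now bounds the number of terms in a strictly increasing chain of closed right ideals. This means that $A$ has finite length. As observed at the beginning of section 3, $C\otimes V$ then has finite length, and so does $E$ by (3). $\square$

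**Proposition 4.5.** *We have $Q=E$, and the ring $Q$ is quasi-Frobenius.*

*Proof.* Let $U$ be a comodule of dimension $n$. The module $U\otimes E$ is injective by Lemma 1.2. So $\theta^{-1}:A^n\to U\otimes A$ extends to a homomorphism $E^n\to U\otimes E$, which is injective since $A^n$ is essential in $E^n$. In view of Proposition 4.4, $E$ is subinvariant.

By Proposition 3.2 the image of $E^n$ is dense. It is also a direct summand of the torsionfree module $U\otimes E$. Hence $E^n\to U\otimes E$ is bijective, and therefore
$$U\otimes(E/A)\cong(E/A)^n.$$

Put $M=E/Q$. By Lemma 1.2, $U\otimes(Q/A)$ is torsion and $U\otimes M$ is torsionfree. Factoring out the torsion submodules in the last isomorphism, we get $U\otimes M\cong M^n$. Thus the annihilator $I$ of $M$ annihilates every $C\otimes M$. Applying the counit to the first factor shows that $S(C)I\subset I$. So $I$ is $S(H)$-stable.

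Let $E_1=\{x\in E\mid xN=0\}$. Its submodule $A\cap E_1$ is essential, hence dense by Lemma 2.3(ii). Therefore $E_1\subset Q$. Since $E\cdot\operatorname{lann}N\subset E_1$, we have $\operatorname{lann}N\subset I$. Now $\operatorname{lann}I=0$ by Lemma 4.1, and $I$ is dense by Lemma 1.4. Being an $A/I$-module, $M$ is torsion. As $M$ is also torsionfree, $M=0$, that is, $Q=E$.

Any $Q$-linear map from a right ideal of $Q$ to $Q=E$ extends to an $A$-linear endomorphism of $Q$, and the latter is a left multiplication. So $Q$ is right selfinjective. The right annihilators in $Q$ are closed $A$-submodules of $E$, and they satisfy ACC by Proposition 4.4. By a theorem of Faith [4], a right selfinjective ring with ACC on right annihilators is quasi-Frobenius. $\square$

## 5. Passage to classical quotient rings

In the next two lemmas $A$ is a right Goldie algebra satisfying $(*)$. Since $Q$ is quasi-Frobenius, it is artinian, and every simple left or right $Q$-module embeds in $Q$. In particular, all simple right $Q$-modules are torsionfree.

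**Lemma 5.1.** *Every dense ideal of $A$ has zero right annihilator.*

*Proof.* We follow [9, Lemma 1.7]. Finite intersections of dense ideals are dense. By the ACC, there is a dense ideal $I$ whose right annihilator $Z$ contains the right annihilators of all dense ideals.

Given $C$, put $I'=\{a\in A\mid S(C)a\subset I\}$. This ideal is the common annihilator of the elements $c\otimes(1+I)$ in the torsion module $C\otimes(A/I)$, where $c$ runs over a basis of $C$. So $I'$ is dense. The second identity in (1), with $h\in S(C)$, gives $I'\cdot S^2(C)Z=0$. Hence $S^2(C)Z\subset Z$.

Thus $Z$ is $S^2(H)$-stable. By Lemma 4.1 the equality $IZ=0$ implies $ZI=0$. So $Z$ is torsion, and $Z=0$. $\square$

**Lemma 5.2.** *Let $V$ be a simple right $Q$-module and $D=\operatorname{End}_QV$. Then $0$ and $V$ are the only $A$-submodules of $V$ stable under $D$.*

*Proof.* Suppose that $V'$ is another one. By Lemma 2.3(i), $V/V'$ is torsion. Its annihilator $I$ in $A$ is the common annihilator of a finite $D$-basis of $V/V'$, and so $I$ is a dense ideal.

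Choose a nonzero $D$-linear function $f:V\to D$ vanishing on $V'$. The space $\operatorname{Hom}_D(V,D)$ is a simple left $Q$-module with $(qf)(v)=f(vq)$, and $If=0$. Embedding this module in $Q$, we find $0\ne q\in Q$ with $Iq=0$. But then $qA\cap A$ is a nonzero subset of $\operatorname{rann}I$, contrary to Lemma 5.1. $\square$

**Theorem 5.3.** *Let $A$ be a right Goldie $H$-module algebra which is $S^m(H)$-semiprime for all $m\ge0$. Then $Q$ is a quasi-Frobenius classical right quotient ring of $A$.*

*Proof.* Let $B$ be a nilpotent ideal of $A$ and $V$ a simple right $Q$-module. Then $VB\ne V$, whence $VB=0$ by Lemma 5.2. So $B\subset A\cap J=N$. As $N$ is itself nilpotent, the ring $A/N$ is semiprime.

The $A$-module $Q/J$ is torsionfree of finite length, and $A/N$ is dense in it. Hence $A/N$ is an essential submodule of $Q/J$ and has finite right uniform dimension. As a subring of an artinian ring, $A/N$ satisfies ACC on right annihilators. By Goldie's theorem [6, section 2.3], every essential right ideal of this semiprime right Goldie ring contains a regular element.

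Given $q\in Q$, the right ideal $I=\{a\in A\mid qa\in A\}$ is dense. Its image in $A/N$ is dense, and therefore essential. Pick $c\in I$ regular modulo $N$. The right annihilator of $c+J$ in $Q/J$ meets $A/N$ in zero, and so it vanishes. Thus $c$ is invertible modulo $J$, hence invertible in $Q$. In particular, $c$ is regular in $A$, and $q=(qc)c^{-1}$ with $qc\in A$.

Finally, any regular element of $A$ has zero right annihilator in $Q$, since $A$ is essential in $Q$. It is therefore invertible in the artinian ring $Q$. $\square$

We can now obtain the three theorems of the introduction.

*Proof of Theorem 0.1.* A right noetherian ring is right Goldie. So Proposition 3.4 and Theorem 5.3 apply. $\square$

*Proof of Theorem 0.2.* A right order in a right artinian ring is always right Goldie. For the converse we have to check $(*)$. This is immediate if $S(H)=H$. In a locally finite $H$-module every $S^m(H)$-submodule is an $H$-submodule [9, Cor. 1.9], so $(*)$ holds in the second case too. $\square$

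*Proof of Theorem 0.3.* Condition $(*)$ holds. Apply Lemma 4.2 with $B$ the Jacobson radical of $A$. Let $T$ be a minimal right ideal and $E(T)$ its injective hull. Then $TL_C\ne0$ for some $C$. The homomorphism $E(T)\to C\otimes W'$ of Lemma 4.2(ii) is thus nonzero on $T$. Since $W'$ is semisimple, we may project further to $C\otimes V$, with $V$ a simple summand of $W'$, so that the composite is still nonzero on $T$. This embeds $E(T)$ in an endofinite module.

Let $W$ be the direct sum of the modules $E(T)$ over the finitely many isomorphism classes of minimal right ideals. Then Lemma 4.3 applies to $W$. Each nonzero right ideal contains a minimal one, and so has a nonzero homomorphism to $W$. It follows that $A$ has finite right uniform dimension.

If $I\subsetneq I'$ are right annihilators, choose $a\in A$ with $aI=0$ and $aI'\ne0$. Then $I'/I$ maps onto the nonzero right ideal $aI'$, whence $\operatorname{Hom}_A(I'/I,W)\ne0$. So Lemma 4.3 also gives the ACC on right annihilators.

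Thus $A$ is right Goldie, and Theorem 5.3 applies. Regular elements of a semiprimary ring are invertible, so $A=Q$. $\square$

We end with two consequences. Recall that an $H$-stable ideal $I\ne A$ is *$H$-prime* if the product of any two nonzero $H$-stable ideals of $A/I$ is nonzero. For an ideal $P$ put $P_C=\{a\in A\mid Ca\subset P\}$ and $P_H=\bigcap_CP_C$.

**Corollary 5.4.** *Let $H$ be any Hopf algebra and $I$ an $H$-prime ideal of a right noetherian $H$-module algebra $A$. For each prime ideal $P$ minimal over $I$ there is a finite dimensional subcoalgebra $C$ with $I=P_C$.*

*Proof.* We may assume that $I=0$. Then $A$ satisfies $(*)$ by Proposition 3.4. By Lemma 5.2 the annihilators in $A$ of the simple right $Q$-modules are prime ideals. They are finite in number, and their intersection $N$ is nilpotent. Hence the minimal prime $P$ is the annihilator of one such module $V$.

As $V$ embeds in $Q$, we have $\operatorname{lann}P\ne0$. So $\operatorname{lann}P_H$ is a nonzero $H$-stable ideal, and the $H$-primeness forces $P_H=0$. Each $P_C$ is closed, being the annihilator of the torsionfree module $\operatorname{Hom}(C,V)$. Since $A$ has finite length, the downward directed family of the ideals $P_C$ has a smallest member, and this member is $P_H=0$. $\square$

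**Corollary 5.5.** *Every right Goldie right coideal subalgebra $A$ of a residually finite dimensional Hopf algebra $H$ has a quasi-Frobenius classical right quotient ring.*

*Proof.* The finite dual $H^\circ$ acts on $A$ locally finitely. The $H^\circ$-stable ideals of $A$ are right coideals of $H$, and each nonzero one satisfies $IH=H$ [7, section 7]. Such an ideal cannot be nilpotent. So $A$ is $H^\circ$-semiprime, and Theorem 0.2 applies. $\square$

## References

1. R. Camps and W. Dicks, *On semilocal rings*, Israel J. Math. **81** (1993), 203–211.
2. K. Coulembier, M. Stroiński and D. Tubbenhauer, *Simple algebras and exact module categories*, arXiv:2501.06629.
3. W. Crawley-Boevey, *Modules of finite length over their endomorphism rings*, in "Representations of Algebras and Related Topics", London Math. Soc. Lecture Note Ser., Vol. 168, Cambridge Univ. Press, 1992, pp. 127–184.
4. C. Faith, *Rings with ascending condition on annihilators*, Nagoya Math. J. **27** (1966), 179–191.
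5. C. Lanski, *Nil subrings of Goldie rings are nilpotent*, Canad. J. Math. **21** (1969), 904–907.
6. J.C. McConnell and J.C. Robson, *Noncommutative Noetherian Rings*, Wiley, 1987.
7. S. Skryabin, *Projectivity of Hopf algebras over subalgebras with semilocal central localizations*, J. K-Theory **2** (2008), 1–40; arXiv:math/0610658.
8. S. Skryabin, *Structure of $H$-semiprime Artinian algebras*, Algebr. Represent. Theory **14** (2011), 803–822.
9. S. Skryabin, *Flatness of Noetherian Hopf algebras over coideal subalgebras*, Algebr. Represent. Theory **24** (2021), 851–875; arXiv:2001.02848.
10. S. Skryabin and F. Van Oystaeyen, *The Goldie theorem for $H$-semiprime algebras*, J. Algebra **305** (2006), 292–320.
11. B. Stenström, *Rings of Quotients*, Springer, 1975.
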